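# ON THE ORACLE PROPERTY OF THE ADAPTIVE ELASTIC-NET: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

We consider the oracle property of the adaptive elastic-net when the number of parameters $p$ grows with the sample size $n$, a theorem of Zou and Zhang [*Ann. Statist.* **37** (2009) 1733–1751]. We derive it from one elementary deterministic comparison with least squares. Applied to the full model, the comparison controls the adaptive weights. Applied to the true model, it removes the null variables and places the estimator within $o_P(n^{-1/2})$ of the oracle in Euclidean norm. The original conditions suffice except when $p$ is unbounded and $\log p/\log n\to0$. We show by an example that the published statement is false in that case. The same proof covers it under one added rate condition, which is weaker than the one implicit in the original argument.

## 1. Introduction.

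### 1.1. *Background.*

Suppose that

$$\mathbf y=\mathbf X\boldsymbol\beta^*+\boldsymbol\varepsilon,\tag{1.1}$$

where $\mathbf X=[\mathbf x_1,\dots,\mathbf x_p]$ is a nonrandom $n\times p$ matrix and the errors are independent copies of a variable $\varepsilon$ with mean zero and variance $\sigma^2$. The design, $p$, $\boldsymbol\beta^*$ and all penalty parameters may depend on $n$. The support $\mathcal A=\{j:\beta_j^*\ne0\}$ is nonempty and unknown. An estimator has the oracle property [Fan and Li (2001), Fan and Peng (2004)] if it recovers $\mathcal A$ with probability tending to 1 and has the limit law of least squares on $\mathcal A$.

Zou (2006) obtained this property in fixed dimension by weighting the $\ell_1$ penalty with a preliminary estimate. Zou and Hastie (2005) added an $\ell_2$ penalty to the lasso to cope with correlated predictors. Zou and Zhang (2009) joined the two constructions in the adaptive elastic-net. Their main result, Theorem 3.3 of that paper, asserts its oracle property when $\log p/\log n\to\nu<1$.

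### 1.2. *Two issues with the existing proof.*

The first issue is length. The original proof begins with a risk bound, obtained by way of ridge regression. It then introduces a penalized estimator restricted to $\mathcal A$ and shows that it solves the full problem. This takes a truncation of the preliminary estimate, a second risk bound on a restricted event and the analysis of three error probabilities. Two more comparisons with ridge regression give selection and normality. El Anbari and Mkhadri (2013) follow that paper in treating a more general quadratic penalty. Zhang, Jeng and Liu (2008), Zhou, van de Geer and Bühlmann (2009) and Yang and Yang (2014) prove related selection results under different hypotheses.

The second issue concerns the dimension. The assumption $\log p/\log n\to\nu$ gives only $p=n^{\nu+o(1)}$, whereas display (6.12) of Zou and Zhang (2009) treats $p$ as $O(n^\nu)$. We shall see that the theorem survives this discrepancy when $\nu>0$, but can fail when $\nu=0$ and $p$ is unbounded.

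### 1.3. *A comparison with least squares.*

We compare the penalized estimator directly with ordinary least squares on a set $S$ of variables. If the penalty outside $S$ is large enough, the two estimators are close and both vanish outside $S$. The proof is one inner product followed by one triangle inequality. Both stages of the adaptive elastic-net are instances of this fact, so the only random quantities left to estimate are linear forms in the errors. We need no risk bound for a penalized estimator, no ridge estimator, no restricted penalized problem and no truncation.

The ingredients have precedents. The inner product is the basic inequality for the weighted lasso; see Lemma 1 of Huang and Zhang (2012). Centering at the oracle estimator appears in Zhang (2013), Fan, Xue and Zou (2014) and Fan et al. (2018). Excluding a null variable because its optimality condition cannot hold with equality is the argument of Zou (2006). The matrix $\mathbf H$ below comes from Theorem 2 of Zou and Hastie (2005), and the closing use of Lyapunov's theorem is that of Zou and Zhang (2009). Our contribution is the reduction of the whole theorem to one comparison, together with the treatment of $p=n^{\nu+o(1)}$.

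Section 2 puts the two stages in a common form, and Section 3 states the results. Section 4 gives the counterexample. The proofs are in Section 5.

## 2. Method.

We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix. For $\lambda_2\ge0$ and $\mathbf t\in[0,\infty]^p$, define

$$\widehat{\boldsymbol\beta}(\mathbf t)=\Big(1+\frac{\lambda_2}{n}\Big)\arg\min_{\boldsymbol\beta}\Big\{\|\mathbf y-\mathbf X\boldsymbol\beta\|^2+\lambda_2\|\boldsymbol\beta\|^2+2\sum_{j=1}^pt_j|\beta_j|\Big\},\tag{2.1}$$

where $t_j=\infty$ forces $\beta_j=0$. The minimizer is unique when $\mathbf X$ has rank $p$. The elastic-net $\widehat{\boldsymbol\beta}(\text{enet})$ has $t_j=\lambda_1/2$. The adaptive elastic-net $\widehat{\boldsymbol\beta}(\text{AdaEnet})$ has

$$t_j=\lambda_1^*\hat w_j/2,\qquad \hat w_j=|\hat\beta_j(\text{enet})|^{-\gamma},\tag{2.2}$$

for a fixed $\gamma>0$. Everything below also holds for the variant $\hat w_j=(|\hat\beta_j(\text{enet})|+1/n)^{-\gamma}$.

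The ridge penalty and the rescaling in (2.1) are both absorbed by the matrix

$$\mathbf H=\frac{\mathbf X^T\mathbf X+\lambda_2\mathbf I}{1+\lambda_2/n}=(1-\tau)\mathbf X^T\mathbf X+\tau n\mathbf I,\qquad\tau=\frac{\lambda_2}{n+\lambda_2}.\tag{2.3}$$

Indeed, the optimality conditions for (2.1) say that $\mathbf u=\mathbf X^T\mathbf y-\mathbf H\widehat{\boldsymbol\beta}(\mathbf t)$ satisfies

$$|u_j|\le t_j\ \text{ for all }j,\qquad u_j=t_j\operatorname{sgn}\hat\beta_j(\mathbf t)\ \text{ whenever }\hat\beta_j(\mathbf t)\ne0.\tag{2.4}$$

For $S\subseteq\{1,\dots,p\}$, let $\widetilde{\boldsymbol\beta}^S$ minimize $\|\mathbf y-\mathbf X\boldsymbol\beta\|$ among vectors that vanish outside $S$. The oracle estimator is $\widetilde{\boldsymbol\beta}^{\mathcal A}$.

## 3. Statistical theory.

Let $\eta=\min_{j\in\mathcal A}|\beta_j^*|$. The conditions of Zou and Zhang (2009) are as follows.

(A1) The eigenvalues of $\mathbf X^T\mathbf X/n$ lie in $[b,B]$ for positive constants $b$ and $B$.

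(A2) $n^{-1}\max_i\sum_{j=1}^px_{ij}^2\to0$.

(A3) $E|\varepsilon|^q<\infty$ for some $q=2+\delta>2$.

(A4) $\log p/\log n\to\nu\in[0,1)$, and $\gamma$ is chosen larger than $2\nu/(1-\nu)$.

(A5) $\lambda_2=o(n)$, $\lambda_1=o(\sqrt n)$, $\lambda_1^*=o(\sqrt n)$ and

$$\frac{\lambda_1^*}{\sqrt n}\,n^{((1-\nu)(1+\gamma)-1)/2}\to\infty.$$

(A6) $\lambda_2\|\boldsymbol\beta^*\|=o(\sqrt n)$ and

$$\eta\,\min\bigg\{\frac{n}{\lambda_1\sqrt p},\Big(\frac{\sqrt n}{\sqrt p\,\lambda_1^*}\Big)^{1/\gamma}\bigg\}\to\infty.$$

By widening the interval in (A1), we may take $b\le1\le B$. Then (2.3) and $\tau n\le\lambda_2$ give

$$bn\mathbf I\preceq\mathbf H\preceq Bn\mathbf I,\qquad\|\mathbf H-\mathbf X^T\mathbf X\|\le B\lambda_2.\tag{3.1}$$

**THEOREM 3.1.** *Assume* (A1) *with $b\le1\le B$. Fix $\mathbf y$, $\mathbf t$ and a set $S$ on which $\mathbf t$ is finite, and put $D=\|\mathbf t_S\|+B\lambda_2\|\widetilde{\boldsymbol\beta}^S\|$. If*

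$$t_j>|\mathbf x_j^T(\mathbf y-\mathbf X\widetilde{\boldsymbol\beta}^S)|+2BD/b\qquad\text{for every }j\notin S,\tag{3.2}$$

*then $\widehat{\boldsymbol\beta}(\mathbf t)$ vanishes outside $S$ and $\|\widehat{\boldsymbol\beta}(\mathbf t)-\widetilde{\boldsymbol\beta}^S\|\le D/(bn)$.*

The statement is deterministic, so $\mathbf t$ may depend on the data in any way. For $S=\{1,\dots,p\}$, condition (3.2) is vacuous. For $S=\mathcal A$, it will follow from the rate

$$\frac{\lambda_1^*}{\sqrt n\,p^{1/q}}\Big(\frac np\Big)^{\gamma/2}\to\infty,\tag{3.3}$$

which is a consequence of (A4) and (A5) whenever $\nu>0$ or $p$ is bounded.

**THEOREM 3.2.** *Assume model* (1.1) *and* (A1)–(A6). *In the case where $\nu=0$ and $p$ is unbounded, assume also* (3.3). *Then $\widehat{\boldsymbol\beta}=\widehat{\boldsymbol\beta}(\mathrm{AdaEnet})$ has the following properties.*

1. *Selection consistency:* $\Pr(\{j:\hat\beta_j\ne0\}=\mathcal A)\to1$.
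2. *Asymptotic normality: with $\boldsymbol\Sigma_{\mathcal A}=\mathbf X_{\mathcal A}^T\mathbf X_{\mathcal A}$ and any nonrandom unit vectors $\boldsymbol\alpha=\boldsymbol\alpha_n$,*
$$\boldsymbol\alpha^T\frac{\mathbf I+\lambda_2\boldsymbol\Sigma_{\mathcal A}^{-1}}{1+\lambda_2/n}\boldsymbol\Sigma_{\mathcal A}^{1/2}(\widehat{\boldsymbol\beta}_{\mathcal A}-\boldsymbol\beta^*_{\mathcal A})\to_dN(0,\sigma^2).$$
3. *Equivalence to the oracle:* $\|\widehat{\boldsymbol\beta}-\widetilde{\boldsymbol\beta}^{\mathcal A}\|=o_P(n^{-1/2})$.

Parts 1 and 2 are the conclusions of Theorem 3.3 of Zou and Zhang (2009), and part 3 is a by-product. If (A4) is understood to include $p=O(n^\nu)$, the exceptional case does not occur and no hypothesis is added.

In the exceptional case some addition is unavoidable, as Section 4 shows. We do not claim that (3.3) is the weakest possible one. However, the bound on $K_2$ in the original display (6.12) tends to zero exactly when (3.3) holds with $p^{1/2}$ in place of $p^{1/q}$. That requirement is stronger, so Theorem 3.2 contains every case reached by the original argument. Moreover, when $\nu=0$, condition (3.3) holds for every power $\lambda_1^*=n^a$ permitted by (A5).

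## 4. The exceptional case.

The following example satisfies (A1)–(A6), yet the wrong model is selected with probability tending to 1.

**EXAMPLE 1.** Let the errors be standard normal. For large $n$, take

$$p=\lfloor\log n\rfloor,\qquad\boldsymbol\beta^*=(1,0,\dots,0)^T,\qquad\gamma=\lambda_1=\lambda_2=1,\qquad\lambda_1^*=\log p,$$

and $x_{ij}=\sqrt2\cos\{\pi j(2i-1)/(2n)\}$. The columns are centered, $\mathbf X^T\mathbf X=n\mathbf I$ and $\sum_jx_{ij}^2\le2p$. Conditions (A1)–(A6) hold with $\nu=0$; in particular, the last requirement of (A5) reads $\log p\to\infty$.

Here $\mathbf H=n\mathbf I$, so (2.4) gives $|\hat\beta_j(\mathbf t)|=(|\mathbf x_j^T\mathbf y|-t_j)_+/n$. The variables $Z_j=\mathbf x_j^T\mathbf y/\sqrt n$, $j\ge2$, are independent standard normals. Suppose that $Z_j^2>\log p\ge1$. Then $|\hat\beta_j(\text{enet})|\ge|Z_j|/(2\sqrt n)$, and the threshold (2.2) satisfies

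$$t_j\le\frac{\sqrt n\log p}{|Z_j|}<\sqrt n|Z_j|=|\mathbf x_j^T\mathbf y|.$$

Hence the null variable $j$ is selected. Since $\Pr(Z_2^2>\log p)\sim\{2/(\pi p\log p)\}^{1/2}$, the probability of selecting $\mathcal A$ is at most

$$\{1-\Pr(Z_2^2>\log p)\}^{p-1}\to0.$$

## 5. Proofs.

**PROOF OF THEOREM 3.1.** Write

$$\mathbf h=\widehat{\boldsymbol\beta}(\mathbf t)-\widetilde{\boldsymbol\beta}^S,\qquad\mathbf g=\mathbf X^T(\mathbf y-\mathbf X\widetilde{\boldsymbol\beta}^S),\qquad\mathbf d=(\mathbf H-\mathbf X^T\mathbf X)\widetilde{\boldsymbol\beta}^S,$$

so that $\mathbf H\mathbf h=\mathbf g-\mathbf u-\mathbf d$. On $S$, the normal equations give $g_j=0$. Outside $S$, we have $h_j=\hat\beta_j(\mathbf t)$ and $|g_j|<t_j$, so $h_j(g_j-u_j)\le0$ by (2.4). Therefore, by (3.1),

$$bn\|\mathbf h\|^2\le\mathbf h^T\mathbf H\mathbf h\le-\mathbf h_S^T\mathbf u_S-\mathbf h^T\mathbf d\le D\|\mathbf h\|,$$

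which is the asserted bound. For $j\notin S$, it follows that

$$|u_j|\le|g_j|+\|\mathbf H\mathbf h\|+\|\mathbf d\|\le|g_j|+2BD/b<t_j,$$

and (2.4) forces $\hat\beta_j(\mathbf t)=0$. $\square$

**PROOF OF THEOREM 3.2.** Let $r=\sqrt{p/n}$.

*Rates.* The quantity in (3.3) is the divergent quantity in (A5) multiplied by

$$n^{\nu(1+\gamma)/2}p^{-\gamma/2-1/q}=n^{\nu(1/2-1/q)+o(1)}.$$

This factor diverges if $\nu>0$, and is bounded away from zero if $p$ is bounded. So (3.3) holds in all cases. By (A6), $\sqrt n\,\eta^\gamma/(\sqrt p\,\lambda_1^*)\to\infty$, and multiplying this by (3.3) shows that $\eta/r\to\infty$. Thus

$$\lambda_1^*\sqrt p\,\eta^{-\gamma}=o(\sqrt n),\qquad r=o(\eta).\tag{5.1}$$

*Least squares.* For $S\supseteq\mathcal A$, we have $E\|\widetilde{\boldsymbol\beta}^S-\boldsymbol\beta^*\|^2=\sigma^2\operatorname{tr}\{(\mathbf X_S^T\mathbf X_S)^{-1}\}\le\sigma^2r^2/b$. Since $r=o(\eta)$ and $\eta\le\|\boldsymbol\beta^*\|$, this and (A6) give

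$$\|\widetilde{\boldsymbol\beta}^S-\boldsymbol\beta^*\|=O_P(r),\qquad\lambda_2\|\widetilde{\boldsymbol\beta}^S\|=O_P(\lambda_2\|\boldsymbol\beta^*\|)=o_P(\sqrt n).\tag{5.2}$$

The oracle residual is an orthogonal projection of $\boldsymbol\varepsilon$. Hence $\mathbf x_j^T(\mathbf y-\mathbf X\widetilde{\boldsymbol\beta}^{\mathcal A})=\mathbf a_j^T\boldsymbol\varepsilon$ with $\mathbf a_j$ nonrandom and $\|\mathbf a_j\|^2\le\|\mathbf x_j\|^2\le Bn$. We use the classical moment inequality [Whittle (1960)]: for i.i.d. centered errors, $q\ge2$ and nonrandom $\mathbf a$, one has $E|\mathbf a^T\boldsymbol\varepsilon|^q\le C_q\|\mathbf a\|^qE|\varepsilon|^q$, where $C_q$ depends only on $q$. Summing it over $j$ and applying Markov's inequality yields

$$\max_j|\mathbf x_j^T(\mathbf y-\mathbf X\widetilde{\boldsymbol\beta}^{\mathcal A})|=O_P(\sqrt n\,p^{1/q}).\tag{5.3}$$

*The first stage.* Apply Theorem 3.1 to the elastic-net with $S=\{1,\dots,p\}$. By (A5) and (5.2), $D=\lambda_1\sqrt p/2+o_P(\sqrt n)=o_P(nr)$, so

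$$\rho:=\|\widehat{\boldsymbol\beta}(\text{enet})-\boldsymbol\beta^*\|+1/n=O_P(r)=o_P(\eta).$$

Outside $\mathcal A$ we have $\hat w_j\ge\rho^{-\gamma}$. On $\mathcal A$ we have $\hat w_j\le(\eta/2)^{-\gamma}$ whenever $\rho\le\eta/2$, an event whose probability tends to 1. By (5.1) and (3.3), the thresholds (2.2) therefore satisfy

$$\|\mathbf t_{\mathcal A}\|=o_P(\sqrt n),\qquad\frac{\min_{j\notin\mathcal A}t_j}{\sqrt n\,p^{1/q}}\to\infty\ \text{ in probability}.\tag{5.4}$$

*The second stage.* Apply Theorem 3.1 to the adaptive elastic-net with $S=\mathcal A$. Now $D=o_P(\sqrt n)$ by (5.2) and (5.4), so (5.3) and (5.4) show that (3.2) holds with probability tending to 1. On that event, $\widehat{\boldsymbol\beta}_{\mathcal A^c}=0$ and $\|\widehat{\boldsymbol\beta}-\widetilde{\boldsymbol\beta}^{\mathcal A}\|\le D/(bn)$, which proves part 3. Consequently $\|\widehat{\boldsymbol\beta}-\boldsymbol\beta^*\|=O_P(r)=o_P(\eta)$. With probability tending to 1, no coordinate in $\mathcal A$ vanishes, and part 1 follows.

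*Normality.* The statistic in part 2 is exactly $\boldsymbol\alpha^T\boldsymbol\Sigma_{\mathcal A}^{-1/2}\mathbf H_{\mathcal{AA}}(\widehat{\boldsymbol\beta}_{\mathcal A}-\boldsymbol\beta^*_{\mathcal A})$. When $\widehat{\boldsymbol\beta}_{\mathcal A^c}=0$, the definition of $\mathbf u$ gives

$$\mathbf H_{\mathcal{AA}}(\widehat{\boldsymbol\beta}_{\mathcal A}-\boldsymbol\beta^*_{\mathcal A})=\mathbf X_{\mathcal A}^T\boldsymbol\varepsilon-\mathbf u_{\mathcal A}-(\mathbf H_{\mathcal{AA}}-\boldsymbol\Sigma_{\mathcal A})\boldsymbol\beta^*_{\mathcal A}.$$

The last two terms together have norm at most $\|\mathbf t_{\mathcal A}\|+B\lambda_2\|\boldsymbol\beta^*\|=o_P(\sqrt n)$, while $\|\boldsymbol\Sigma_{\mathcal A}^{-1/2}\|\le(bn)^{-1/2}$. The statistic thus equals $\mathbf a^T\boldsymbol\varepsilon+o_P(1)$, where $\mathbf a=\mathbf X_{\mathcal A}\boldsymbol\Sigma_{\mathcal A}^{-1/2}\boldsymbol\alpha$ is a unit vector. By (A2),

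$$\sum_i|a_i|^{2+\delta}\le\max_i|a_i|^\delta\le\Big(\frac{\max_i\sum_jx_{ij}^2}{bn}\Big)^{\delta/2}\to0.$$

In view of (A3), Lyapunov's theorem gives $\mathbf a^T\boldsymbol\varepsilon\to_dN(0,\sigma^2)$, which proves part 2. $\square$
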